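# Escape criterion and terminal Lorentz factor of ionized particles around a rotating black hole in an asymptotically uniform magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionization of a Keplerian disc around a magnetized Kerr black hole was proposed by Stuchlík and Kološ as a source of relativistic jets. The model has rested on a necessary condition for escape, an upper bound on the Lorentz factor $\gamma_z$ along the field, and numerical orbits. We treat it analytically, for arbitrary black hole charge $Q$. When the Larmor radius is small compared with the ionization radius, we prove a sharp criterion separating escape from permanent trapping, and we determine $\gamma_z$ with errors uniform in the field strength. A thin disc then ejects particles only if $|Q|$ exceeds half the Wald charge. For almost all parameters in the escape region, $\gamma_z$ saturates at a finite, exponentially large value as the field grows, although its known upper bound diverges. Two further results hold at every subextremal spin. In a strong field, a thin disc around an uncharged hole ejects nothing. With the Wald charge, every particle ionized slightly off the equator beyond $10M$ escapes.

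## I. INTRODUCTION

Large-scale magnetic fields can convert the rotation of a black hole into directed motion of charged matter. The simplest setting is Wald's test field, which is uniform at infinity and aligned with the spin [1]. Escape of particles kicked off circular orbits in this field was studied in [2,3].

Stuchlík and Kološ [4] observed that no kick is needed, since ionization changes the conserved energy of an orbiting particle. They derived an energetic condition necessary for escape and an upper bound on $\gamma_z$. They also exhibited escaping orbits for $Q=0$ and for the Wald charge $Q_{\rm W}$, and attributed the ejection to chaotic scattering.

The most detailed later studies are the numerical surveys of Kopáček and Karas for $Q=0$. In an aligned field they found that the escape zone retreats to low spin as the field grows, and that the total Lorentz factor stays below about 6 [5]. Much larger values appeared when they tilted the field [6]. Both papers stress that the analytic escape conditions are not sufficient.

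The electric field itself is well understood. A component along the field lines persists at $Q=Q_{\rm W}$ [7,8], and the cone on which it changes sign is known as a function of $Q$ [9,10]. Recent kinetic simulations give equilibrium charges $Q\lesssim0.3\,Q_{\rm W}$ [10], so intermediate charges are of interest.

In the present paper we prove which ionized particles escape and how fast, in the regimes specified below. We use conservation of the magnetic moment [11]. The usual guiding-centre limit does not suffice, because the particle momentum grows in proportion to the field, and the corresponding Larmor radius does not shrink.

We use the signature $(-,+,+,+)$ and geometric units with $M=1$.

## II. DYNAMICS OF IONIZED TEST PARTICLES

### A. Hamiltonian and constants of motion

Write $s=\sin\theta$, $x=\cos\theta$, $\Sigma=r^2+a^2x^2$ and $\Delta=r^2-2r+a^2$, with $0\le a\le1$. The Kerr metric is
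$$
g=-\frac{\Delta}{\Sigma}(dt-as^2d\phi)^2+\frac{s^2}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2 .
$$
For a particle of charge $q$ and mass $m$ in a field of asymptotic strength $B$, put
$$
\mathcal B=\frac{qB}{2m}\neq0,\qquad \mathcal Q=\frac{qQ}{m},\qquad \mathcal C=\mathcal Q-4a\mathcal B .
$$
The Wald charge $Q_{\rm W}=2aB$ corresponds to $\mathcal C=0$. In the gauge where $A_t$ vanishes at infinity, $(q/m)A=-\Phi\,dt+\mathcal B\psi\,d\phi$, with
$$
\Phi=\frac{r(\mathcal C+2a\mathcal Bs^2)}{\Sigma},\qquad \psi=s^2\Big(r^2+a^2+\frac{a\Phi}{\mathcal B}\Big). \tag{1}
$$
Let $K=-u_t$ and $\ell=u_\phi$. The conserved energy and angular momentum are
$$
\mathcal E=K+\Phi,\qquad \mathcal L=\ell+\mathcal B\psi. \tag{2}
$$
The meridional motion is governed by $H=\frac12(g^{\mu\nu}u_\mu u_\nu+1)=0$, with $K$ and $\ell$ taken from (2).

### B. Ionization and escape along the field lines

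As in [4], the particle is ionized without a kick at the latitudinal turning point $(r_0,\theta_0)$ of a prograde spherical geodesic. There $u_r=u_\theta=0$ and
$$
K_0=\frac{\Sigma-2r+asb}{\Sigma\sqrt S},\qquad \ell_0=\frac{(r^2+a^2)sb-2ars^2}{\Sigma\sqrt S},
$$
where $b^2=r-a^2x^2/r$ and $S=1-(3r-2asb-a^2x^2/r)/\Sigma$.

Put $\rho_0=r_0s_0$. For $r_0\ge6$ these formulae give $0<K_0<1$ and
$$
K_0=\frac{r_0-2}{\sqrt{r_0(r_0-3)}}+O(ar_0^{-5/2}),\qquad \frac{\ell_0}{\rho_0}=\frac1{\sqrt{r_0-3}}+O(ar_0^{-2}). \tag{3}
$$

An escaping particle ends on a helix with $\mathcal E^2=1+u_\perp^2+u_\parallel^2$. Its velocity along the field is $v_z=u_\parallel/\mathcal E$, and
$$
\gamma_z=(1-v_z^2)^{-1/2}=\frac{\mathcal E}{\sqrt{1+u_\perp^2}}.
$$
For $\mathcal{BL}>0$, the analytic results of [4] are the necessary condition $\mathcal E\ge1$ and the bound $\gamma_z\le\mathcal E$.

## III. MAGNETIZED BLACK HOLE AS AN ADIABATIC ACCELERATOR

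### A. Critical charge and escape velocity

Define
$$
\Lambda=1+|\mathcal C|+2a|\mathcal B|,\qquad \chi=\frac\Lambda{\rho_0},\qquad w=\sqrt{\chi(1+\chi)},\qquad \epsilon=\frac{w}{|\mathcal B|\rho_0}.
$$
Here $\chi$ and $w$ are the scales of the available energy and momentum, and $\epsilon$ compares the Larmor radius with $\rho_0$. For the Wald charge, $\epsilon\to2a/\rho_0^2$ as $|\mathcal B|\to\infty$. Small $\epsilon$ thus covers the outer disc at any spin, and all radii $r_0\ge6$ at low spin.

Define also
$$
\mathcal Q_c=1+4a\mathcal B\cos^2\theta_0+2a|\mathcal B|\sin^2\theta_0,\qquad u_*^2=\frac{1}{(r_0-3)\sqrt{1-2s_0^2/r_0}}. \tag{4}
$$

**Result 1.** *For each $0<\delta<1$ there are constants $\epsilon_0,c,C>0$ with the following property. Let $r_0\ge6$, $\pi/6\le\theta_0<\pi/2$ and $\epsilon+(\Lambda r_0)^{-1}\le\epsilon_0$.*

*(i) If $\mathcal Q\ge\mathcal Q_c+\delta\Lambda$, the particle moves monotonically along the field to infinity, and*
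$$
\gamma_z=\frac{\mathcal E}{\sqrt{1+u_\perp^2}},\qquad |u_\perp-u_*|\le C\big(\epsilon+\mathcal E e^{-c/\epsilon}\big). \tag{5}
$$

*(ii) If $\mathcal Q\le\mathcal Q_c-\delta\Lambda$, the particle stays forever in a bounded region outside the horizon.*

The exponential term in (5) cannot be dropped.

**Result 2.** *Fix $(a,Q/B,r_0,\theta_0)$ and the sign of $\mathcal B$ so that Result 1(i) applies for all large $|\mathcal B|$. As $|\mathcal B|\to\infty$, $\gamma_z$ tends to a limit $\gamma_{\rm sat}\ge C^{-1}e^{c/\epsilon_\infty}$, where $\epsilon_\infty=\lim\epsilon$. This limit is finite for Lebesgue-almost every such quadruple.*

In the proofs, $c$, $C$ and all implied constants depend only on $\delta$. The critical charge enters through
$$
\mathcal M(s)=\mathcal C-1+2a\mathcal B(s^2+ss_0+s_0^2),\qquad \min_{0\le s\le s_0}\mathcal M=\mathcal Q-\mathcal Q_c. \tag{6}
$$

### B. Reduction to a slow–fast system

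Put $\mu=\epsilon\chi/w=\epsilon w/(1+\chi)\le\epsilon$ and measure lengths in units of $\rho_0$. The metric, $\psi/\rho_0^2$ and $\Phi/\chi$ then depend analytically on two groups of parameters:

- the bounded parameters $1/\rho_0\in[0,1/3]$, $\mathcal C/\Lambda$ and $a\mathcal B/\Lambda$;
- the parameters $a^2/\rho_0^2$, $a/\rho_0^2$ and $a\mathcal C/(\mathcal B\rho_0^3)$, each of modulus at most $\mu$.

When the second group vanishes, the metric is Schwarzschild, and $z=(r-2)x/\rho_0$ and $\psi$ are orthogonal coordinates. On the field line $\psi=\rho_0^2$ we then have
$$
\rho_0^2g^{zz}=f\beta^2,\quad g^{\psi\psi}=4\rho_0^2\beta^2,\quad f=1-\frac{2s}{\rho_0},\quad \beta^2=1-\frac{2s^3}{\rho_0},\quad s_z=-\frac{zs^3}{f\beta^2}.
$$
From here to the end of Sec. III E, $s$ means this function $s(z)$.

Call a function *regular* if it is holomorphic and bounded on a fixed complex neighbourhood of its real domain, uniformly in the parameters, with $1/z$ used as the coordinate near $z=\pm\infty$. An even regular function has $z$-derivative $O(|z|\langle z\rangle^{-3})=O(|s_z|)$, where $\langle z\rangle=(1+|z|^2)^{1/2}$.

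The scaled inverse metric and $\Phi/\chi$ are regular near $\psi=\rho_0^2$, by the inverse function theorem and compactness. Near infinity one applies that theorem to the variables $\rho_0/r$ and $r\sin\theta/\rho_0$.

For the full metric we keep $z$ on $\psi=\rho_0^2$ and extend it as a constant along the solutions of $dz/d\psi=g^{z\psi}/g^{\psi\psi}$. This changes $z$ by $\mu$ times an odd regular function and makes $g^{z\psi}=0$ exactly.

Introduce scaled variables by
$$
\psi=\mathcal L/\mathcal B+\epsilon\rho_0^2y,\qquad u_\psi=w\eta/\rho_0,\qquad u_z=\rho_0wp .
$$
Then $|\ell|=\rho_0w|y|$. Since $w^2\ge1/\rho_0$, Eqs. (1)–(3) give $\mathcal L/\mathcal B=\rho_0^2[1+O(\epsilon)]$ and
$$
K=\bar K+O(\epsilon\chi),\qquad \bar K(s)=\frac{r_0-2}{\sqrt{r_0(r_0-3)}}+\frac{(s_0-s)(\mathcal M+1)}{\rho_0}. \tag{7}
$$

Write $K=1+\chi\hat K$ and $-g^{tt}=1+n/\rho_0$, with $\hat K$ and $n$ regular. The identity
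$$
-\frac{1+g^{tt}K^2}{w^2}=\frac{2\hat K+\chi\hat K^2}{1+\chi}\Big(1+\frac n{\rho_0}\Big)+\frac{n}{\Lambda(1+\chi)}
$$
shows that this term is regular uniformly in $\chi$. The frame-dragging term satisfies $g^{t\phi}K\ell/w^2=O(\mu(1+\chi)/w)=O(\epsilon)$.

Dividing $H$ by $w^2\rho_0^2g^{zz}$ therefore gives $\frac12p^2+\mathcal H=0$, where
$$
\mathcal H=\frac{y^2+4\beta^2\eta^2-U}{2f\beta^2}+\epsilon\mathcal H_1(y,\eta,z),\qquad U=\frac{\bar K^2/f-1}{w^2}. \tag{8}
$$
Both $U$ and $\mathcal H_1$ are regular and even in $z$.

Let $\zeta=(y,\eta)$ and $X=(z,p)$. In the time defined by $d\lambda=|\mathcal B|\rho_0^2g^{zz}d\tau$,
$$
\dot\zeta=F=(\mathcal H_\eta,-\mathcal H_y)=\mathsf A(z)\zeta+O(\epsilon),\qquad \dot X=\epsilon G=\epsilon(p,-\mathcal H_z).
$$
The matrix $\mathsf A$ has a bounded inverse. The constraint bounds $\zeta$ and $p$, so the orbit never leaves the tube in which (8) holds. The mass-shell condition also gives
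$$
|\zeta|+|p|\le C\min(1,K/w),\qquad K\ge\sqrt{1-2/r}. \tag{9}
$$

We need two finer estimates along the orbit. Both follow from
$$
\partial H=u^t\,\partial\Phi+u^\phi\,\partial\ell+\tfrac12(\partial g^{\mu\nu})u_\mu u_\nu ,
$$
in which $u^t$ is comparable to $K$. Using (9), $\chi\le w$ and $K\le C\rho_0w$ term by term, we first obtain
$$
\dot\zeta=\mathsf A\zeta+O(\epsilon K/w),\qquad \dot X=O(\epsilon K/w). \tag{10}
$$

For the second estimate take $\partial=\partial_z$. Then $\partial_z\ell=0$, while
$$
\partial_z\Phi=\frac{s_z}{\rho_0}\big[\mathcal C+6a\mathcal Bs^2+O(\epsilon\Lambda)\big],\qquad \tfrac12\partial_zg^{tt}=-\frac{s_z}{\rho_0}\big[1+O(\rho_0^{-1}+\epsilon)\big].
$$
The other metric terms vanish in flat space. They are therefore $O(|s_z|)[(\rho_0^{-1}+\mu)\mathsf u^2+\mu K\mathsf u]$, where $\mathsf u=w(|\zeta|+|p|)$. The mass shell gives $\mathsf u^2/K=O(|K-1|+\rho_0^{-1})$, and $\rho_0\mu\mathsf u=O(\epsilon\Lambda)$. Hence, for $z>0$,
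$$
-\partial_zH=\frac{|s_z|u^t}{\rho_0}\Big[\mathcal C-1+6a\mathcal Bs^2+O\big(\epsilon\Lambda+\rho_0^{-1}+|K-1|\big)\Big]. \tag{11}
$$

### C. Adiabatic invariant

We construct an almost invariant surface $\zeta=\sigma(X)$. The iteration is of the type used in [12–14]. We carry it out because we need errors that vanish both at $X=0$ and at infinity.

Let $\sigma_0(z)=O(\epsilon)$ be the regular solution of $F=0$. Define
$$
R_n=F(\sigma_n)-\epsilon\,D\sigma_n\,G(\sigma_n),\qquad d_n=-\mathsf A^{-1}R_n,\qquad \sigma_{n+1}=\sigma_n+d_n .
$$
In the norm $\|R\|=\sup\langle z\rangle^2|R|$ we have $\|R_0\|=O(\epsilon^2)$, and
$$
R_{n+1}=[F(\sigma_{n+1})-F(\sigma_n)-\mathsf Ad_n]-\epsilon\,Dd_n\,G(\sigma_{n+1})-\epsilon\,D\sigma_n[G(\sigma_{n+1})-G(\sigma_n)].
$$
The first and last terms are $O(\epsilon\|R_n\|)$. If the complex neighbourhood is narrowed by $k\epsilon$, Cauchy's estimate bounds the middle term by $C\|R_n\|/k$. For a fixed large $k$, each step halves the norm and preserves $\sigma_n,D\sigma_n=O(\epsilon)$.

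Stop when half the width has been used, and call the outcome $\sigma,R$. On the real domain, $\sigma-\sigma_0$ and its first derivatives are $O(\epsilon^2\langle z\rangle^{-2})$. Since $G$ vanishes at $X=0$, induction gives $R_n(0)=0$. Therefore
$$
|R|\le C\iota\varpi,\qquad \iota=e^{-c/\epsilon},\qquad \varpi=\min\big(|z|+|p|,\langle z\rangle^{-2}\big).
$$

The deviation $\xi=\zeta-\sigma(X)$ obeys
$$
\dot\xi=F(\sigma+\xi)-F(\sigma)+R+\epsilon\sigma_p\big[\mathcal H_z(\sigma+\xi)-\mathcal H_z(\sigma)\big]. \tag{12}
$$
The last term is $O(\epsilon^3\varpi|\xi|)$. The difference of the two values of $F$ is the Hamiltonian vector field of
$$
h=\mathcal H(\sigma+\xi)-\mathcal H(\sigma)-\mathcal H_\zeta(\sigma)\cdot\xi ,
$$
so it does not change $h$. Set
$$
I=2f\beta h-\epsilon f\beta_zp\,\xi_1\xi_2=\big(\xi_1^2/\beta+4\beta\xi_2^2\big)[1+O(\epsilon)].
$$
The explicit $z$-dependence of the leading quadratic form contributes $\epsilon p\beta_z(4\xi_2^2-\xi_1^2/\beta^2)$ to $\dot I$. The second term of $I$ cancels this, because $(\xi_1\xi_2)^{\cdot}=(4\beta^2\xi_2^2-\xi_1^2)/(f\beta^2)$ at leading order. What remains is
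$$
|\dot I|\le CI\big(\epsilon\langle z\rangle^{-2}|\dot z|+\epsilon|\dot p|+\epsilon^3\varpi\big)+C\iota\varpi\sqrt I. \tag{13}
$$

Finally, (10) gives $\dot\xi=\mathsf A\zeta+O(\epsilon K/w)$, whereas (12) gives $\dot\xi=\mathsf A\xi+O(\epsilon|\xi|+\iota)$. Comparing the two and using (9), we find that along the orbit
$$
|\xi-\zeta|\le C\big[\epsilon\min(1,K/w)+\iota\big]. \tag{14}
$$

### D. Escaping orbits

Assume the hypothesis of Result 1(i), so that $\mathcal M\ge\delta\Lambda$ on $[0,s_0]$.

*Launch.* Define $z_1>0$ by $s(z_1)=s_0-\delta_1$, with $\delta_1$ small in terms of $\delta$. For $z_0\le z\le z_1$, Eq. (7) shows that the bracket in (11) is $\mathcal M(s_0)+O((\delta_1+\epsilon_0)\Lambda)\ge\delta\Lambda/2$. Thus
$$
\dot p\ge\frac{c\,\epsilon zK}{1+\chi}>0. \tag{15}
$$
Initially $p=0$ and $z_0>0$. Both variables increase, and the particle reaches $z_1$. Over any part of this stage,
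$$
\int\varpi\,d\lambda\le\int(z+p)\,d\lambda\le\frac C\epsilon\Big[1+(1+\chi)\int\frac{dp}{K}\Big]. \tag{16}
$$

We choose the instant from which (13) is integrated as follows.

- If $w\le1/\iota$, start at ionization. By (9), $K\ge c(1+wp)$, so (16) is at most $C\epsilon^{-1}\ln(2+w)\le C\epsilon^{-2}$. By (3) and (14), initially $\sqrt I=u_*/w+O(\epsilon/(1+w)+\iota)$.
- If $w>1/\iota$, start at the last instant of the launch stage at which $K\le w\iota$. It exists because $K_0<1$. Afterwards $K\ge cw(\iota+p)$, so (16) is again $O(\epsilon^{-2})$. At the chosen instant both $\sqrt I$ and $u_*/w$ are $O(\iota)$.

The variations of $z$ and $p$ during the launch are bounded. In both cases Gronwall's inequality therefore gives
$$
\sqrt I=\frac{u_*}{w}+O\Big(\frac{\epsilon}{1+w}+\frac{\iota}{\epsilon^2}\Big). \tag{17}
$$

*Flight to infinity.* Put $v=\sqrt{f(1+u_*^2\beta)}$. Wherever (17) holds, the constraint reads
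$$
f\beta^2p^2=\frac{\bar K^2-v^2}{fw^2}+O(\epsilon).
$$
We have $v(s_0)=\bar K(s_0)$ and $dv/ds=-\rho_0^{-1}[1+O(\rho_0^{-1})]$. For $z\ge z_1$ it follows that
$$
\bar K-v=\frac{s_0-s}{\rho_0}\big[\mathcal M+O(\rho_0^{-1})\big]\ge\tfrac12\delta\delta_1\chi .
$$
Then $\bar K+v\ge c(1+\chi)$, and so $p\ge p_1$ for a constant $p_1(\delta)>0$.

Conversely, as long as $p\ge p_1/2$, the further contributions to $\epsilon\int\varpi\,d\lambda$ and $\int|\dot p|\,d\lambda$ are at most $C\int\langle z\rangle^{-2}dz$. Equation (13) then preserves (17). By continuity, both (17) and $p\ge p_1$ hold for all later times, and the particle escapes.

At $z=\infty$ we have $2w^2\mathcal H=u_\perp^2+1-\mathcal E^2$, where $u_\perp^2=4\psi u_\psi^2+\ell^2/\psi$ vanishes to second order at $\zeta=0$. Hence $\sigma\to0$ and $w^2I\to u_\perp^2$. Also $w\le C\mathcal E$, by (9) and $p\ge p_1$. Multiplying (17) by $w$ and decreasing $c$ proves (5). ∎

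### E. Bounded orbits

Assume the hypothesis of Result 1(ii). Since $|\mathcal M'|\le3\Lambda$, there is $s_1\in[\delta/6,s_0-\delta/6]$ with $\mathcal M(s_1)\le-\delta\Lambda/2$. Let $s(\pm z_1)=s_1$.

If $\Lambda$ exceeds a suitable constant $\Lambda_1(\delta)$, then (7) gives $K\le1-c\Lambda/\rho_0$ at $z=\pm z_1$. This contradicts (9), so the particle is confined to $|z|<z_1$.

For $\Lambda\le\Lambda_1$ there need not be an energetic barrier, and we use Arnold's argument for perpetual adiabatic invariance [15]. If the claim failed, there would be counterexamples with $\epsilon\to0$, $\rho_0\to\infty$ and with $\mathcal C$, $a\mathcal B$, $s_0$, $s_1$ convergent. In the limit,
$$
f=\beta=1,\qquad s=\langle z\rangle^{-1},\qquad U=\frac{s_0+2(s_0-s)\mathcal M(s)}{\Lambda}.
$$
In particular $U(z_0)>\max(0,U(z_1))$.

Take a regular value $j$ between these two numbers. The component of $\{U-p^2>j\}$ containing $(z_0,0)$ is bounded by a periodic orbit of the vector field $(p,U_z/2)$. Its period is analytic in $j$. When $j$ is lowered, the orbit eventually reaches an equilibrium or infinity, because $U$ is bounded, and there the period diverges. The period is thus not constant, and we choose $j$ where its derivative is nonzero.

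On a neighbourhood of this disc, the return map to the section $\eta=0$, $y>0$ preserves an area form. It equals
$$
X\mapsto X+\pi\epsilon\,(p,U_z/2)+o(\epsilon),
$$
and the error estimate holds for all derivatives.

Moser's small twist theorem [16] concerns annulus maps
$$
(\vartheta,j)\mapsto\big(\vartheta+\epsilon[\alpha(j)+f_1],\ j+\epsilon f_2\big),\qquad \alpha'\ne0,
$$
under which every encircling curve meets its image. It provides an encircling invariant curve if $f_1,f_2$ are small in $C^l$, for a fixed large $l$. The required smallness is independent of $\epsilon\in(0,1]$.

Our map has this form near the chosen orbit, and area preservation gives the intersection property. The invariant curve bounds an invariant disc that contains the initial point. The orbit is therefore bounded, a contradiction. ∎

### F. Saturation of the Lorentz factor

We now prove Result 2. Let $\mathbf x$ be Cartesian coordinates built from $(r/\rho_0,\theta,\phi)$, and put $k=u/(|\mathcal B|\rho_0)$ and $\lambda=|\mathcal B|\tau$. The Lorentz equation becomes $\nabla_kk=\mathsf Fk$, independently of $|\mathcal B|$. The equation and the initial position depend analytically on
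$$
\mathsf p=\big(1/\rho_0,\ a/\rho_0,\ \hat{\mathcal C},\ \theta_0\big),\qquad \hat{\mathcal C}=\mathcal C/(|\mathcal B|\rho_0^2),
$$
also across $1/\rho_0=0$ and $a=0$. As $|\mathcal B|\to\infty$, the initial data tend to the equilibrium $(\mathbf x_0,k=0)$.

*The limiting orbit.* At $\mathbf x_0$ we have $\mathbf E\cdot\mathbf B\ne0$, since $\partial_z\Phi\neq0$. The linearization thus has one positive eigenvalue $\omega$, and all others have nonpositive real part. Its one-dimensional unstable manifold depends analytically on $\mathsf p$. Let $\Gamma$ be the future-directed branch.

In a smooth orthonormal frame with $\mathbf E\parallel\mathbf B$, let $k_+$ be the growing null component of $k$, and let $k'$ collect the others. Near the equilibrium,
$$
\dot k_+\ge\tfrac34\omega k_+-C|k|^2,\qquad |k'|^{\cdot}\le C|k|^2 .
$$
The initial data lie in a fixed cone $|k'|\le Nk_+$, which is invariant while $k$ is small. In this cone $\dot k_+\ge\omega k_+/2$ and $|\mathbf x-\mathbf x_0|\le Ck_+$. (In this paragraph the constants may depend on $\mathsf p$.) Time each orbit from the instant at which $k_+$ reaches a fixed small value. Every limit of these orbits tends exponentially to the equilibrium in the past, so it is $\Gamma$.

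*Analyticity.* Let $\Omega$ be the set of $\mathsf p$ for which $\Gamma$ exists and reaches $x^3=+\infty$ within a cylinder, with $k$ bounded and $\liminf k^3>0$. By (15) and $p\ge p_1$, the parameters of Result 2 belong to $\Omega$.

Within a cylinder, the Christoffel symbols and the deviation of $\mathsf F$ from the uniform field are $O(|x^3|^{-2})$. The constants of motion of the uniform field are $k^t$, $k^3$, the guiding centre, and the transverse momentum in the gyrating frame. Their derivatives are therefore $O(|x^3|^{-2})$.

The same holds for nearby complex data and parameters. Starting at large $x^3$, a continuity argument keeps ${\rm Re}\,k^3$ bounded away from zero, so these quantities converge uniformly. Their limits are holomorphic in the data and parameters. Consequently $\Omega$ is open, the function
$$
\Theta(\mathsf p)=1-\lim_{\lambda\to\infty}(k^3/k^t)^2
$$
evaluated on $\Gamma$ is real analytic on $\Omega$, and $\gamma_z^{-2}\to\Theta$. The lower bound on $\gamma_{\rm sat}=\Theta^{-1/2}$ follows from (5).

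*Nonvanishing.* The parameters $\mathsf p=(0,0,\hat{\mathcal C},\theta_0)$ with $\hat{\mathcal C}>0$ describe a repulsive Coulomb centre in a uniform field in flat space. They all lie in $\Omega$, since $\dot k^3=\hat{\mathcal C}k^tx^3/|\mathbf x|^3>0$ and the conservation laws bound $k$ and the cylindrical radius.

After rescaling, $\hat{\mathcal C}\to\infty$ is the limit of vanishing magnetic field, in which $\Gamma$ is a radial ray. The magnetic force changes neither $k^3$ nor $k^t$, and the Coulomb impulse beyond height $x^3$ is uniformly $O(1/x^3)$. Hence $\Theta\to\sin^2\theta_0\ne0$.

Every parameter of Result 2 is connected to this family inside $\Omega$. First move $(a,\mathcal C)$ along the segment to $(0,\Lambda-1)$. Result 1(i) applies at both ends, and therefore throughout, because $\Lambda$ is convex and $\mathcal Q-\mathcal Q_c$ is affine along the segment. Then let $1/\rho_0\to0$ at fixed $\hat{\mathcal C}$.

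Thus $\Theta$ is a nonzero analytic function on this component of $\Omega$, and its zero set has measure zero. ∎

## IV. IONIZATION OF THIN KEPLERIAN DISCS AT ARBITRARY SPIN

We return to the two charges considered in [4], without assuming that $\epsilon$ is small. Auxiliary symbols are defined anew in each subsection.

### A. Uncharged and weakly charged black holes

**Result 3.** *Let $0<a<1$ and $Q=0$. There are $\mathcal B_0,x_*>0$ such that no particle ionized at $r_0\ge r_{\rm ISCO}$ with $|x_0|\le x_*$ escapes when $|\mathcal B|\ge\mathcal B_0$. The same holds for $0<Q/Q_{\rm W}\le1/2$ on any part $r_0\ge r_{\rm in}>2$ of the disc.*

Put $n=Q/B-a\in[-a,0]$, so that
$$
\varphi=\Phi/\mathcal B=2r(n-ax^2)/\Sigma\le0 .
$$
For $\mathcal B>0$ we have $\mathcal E\le K_0<1$, which excludes escape.

Now let $\mathcal B\le-1$ and $x_0^2\le1/6$. Then $\mathcal Q_c-\mathcal Q\ge1+a|\mathcal B|\ge\Lambda/6$ and $\epsilon\le C/r_0$. Result 1(ii) covers all large $r_0$, and a compact interval of radii remains.

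On the equator, $\varphi_r=-2n/r^2$ and $\psi_r=2r+a\varphi_r>0$. Differentiating (1) gives
$$
\frac{\partial\varphi}{\partial(x^2)}\Big|_\psi=-\frac{2\mathcal J}{\psi_r},\qquad \mathcal J=2a+n\Big(1+\frac{3a^2}{r^2}\Big)+\frac{2an^2}{r^3}.
$$
For $r>1$, $\mathcal J$ increases with $n$ on $[-a,0]$. At $n=-a$ it is at least $a(r-1)^2(r+2)/r^3$. Hence $\mathcal J>0$.

The vector $\psi_r\partial_t+\varphi_r\partial_\phi$ has squared norm $4[(n+ar)^2-r^2\Delta]/r^2$ on the equator. It is timelike for $r>2$, where $\Delta>a^2$. For $n=-a$ it is timelike on every stable circular orbit. Indeed, the stability condition [17] can be written as $\Delta\ge4(\sqrt r-a)^2$, and this gives $r\sqrt\Delta>r-1$.

Let a star denote evaluation at $(r_0,\pi/2)$, and put $\Omega_*=(\varphi_r/\psi_r)_*$. For some $\nu>0$, both vectors $\partial_t+(\Omega_*\pm\nu)\partial_\phi$ are future timelike near this point. Therefore $K-\Omega_*\ell>\nu|\ell|$ there. Substituting (2) and dividing by $|\mathcal B|$, we obtain
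$$
\varphi-\varphi_*-\Omega_*(\psi-\psi_*)-\nu|\psi-\psi_*|\ge-C\big(|\mathcal B|^{-1}+x_0^2\big).
$$
Taylor expansion in $(\psi,x^2)$ shows that, in a small fixed neighbourhood,
$$
\Big(\frac{\mathcal J}{\psi_r}\Big)_*x^2+\frac\nu2|\psi-\psi_*|\le C\big(|\mathcal B|^{-1}+x_0^2\big).
$$
For large $|\mathcal B|$ and small $x_0$ the particle cannot reach the boundary of that neighbourhood. All choices are uniform on the compact interval of radii. ∎

For stable orbits and $0<a<1$, this proves the disappearance of the escape zone at fixed spin that was seen numerically in [5]. The bound $\gamma_z\le\mathcal E$ does not detect this, since $\mathcal E\to\infty$ as $\mathcal B\to-\infty$ when $Q=0$.

### B. Black hole with the Wald charge

**Result 4.** *Let $0<a\le1$, $Q=Q_{\rm W}$, $r_0\ge10$, $0<\cos\theta_0\le0.1$ and $a\mathcal B\ge10r_0$. Then the particle escapes without crossing the equatorial plane, and $v_z>0.3$.*

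*An exact identity.* Put $\nu=\mathcal E/(a\mathcal B)$, $\kappa=a^2(1+\nu)$ and $G=r^2+\kappa$. Let a prime denote $\Sigma\,d/d\tau$. The motion is generated by $\frac12(\Delta u_r^2+u_\theta^2-W)=0$, where
$$
W=\frac{P^2}{\Delta}-D^2-\Sigma,\qquad P=(r^2+a^2)\mathcal E-a\mathcal L+a\mathcal B\Delta s^2,\qquad D=\frac{\mathcal L-\mathcal BGs^2}{s}.
$$
The vector field $Y=(G/r)x\,\partial_r-s\,\partial_\theta$ satisfies
$$
YD=xD,\qquad Y\Sigma=2x(G+a^2s^2),\qquad YP=x(2P+\mathcal S),
$$
with
$$
\mathcal S=2a^2\nu\mathcal E+2asD+2a\mathcal Bs^2(3r+2a^2\nu-\kappa/r).
$$
For $p_Y=(G/r)xu_r-su_\theta$, Hamilton's equations give
$$
p_Y'=\frac Gr u_rp_Y+x\Big[\frac{P\mathcal S}{\Delta}-\frac{\alpha_2P^2}{\Delta^2}-a^2(\nu+2s^2)-\alpha_1u_r^2\Big],
$$
where
$$
\alpha_1=3r+4\kappa-2a^2-\frac{3\kappa}r+\frac{\kappa(a^2+\kappa)}{r^2},\qquad \alpha_2=r+a^2\nu-\frac\kappa r.
$$

Define $h(r)$ by $h_r/h=G/(r\Delta)$ and $h/r\to1$ at infinity. Set
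$$
Z=hx,\qquad \Xi=s^2+\frac{G^2x^2}{r^2\Delta},\qquad \Pi=\frac{p_Y}{h\Xi},\qquad \alpha_3=r+\frac{3\kappa}r+\frac{a^2\nu\kappa}{r^2}.
$$
Then $Z'=h^2\Xi\Pi$, and $\Pi\to u_\parallel$ on an escaping orbit. Comparing coefficients of $u_r^2$, $u_ru_\theta$ and $u_\theta^2$ verifies
$$
\Delta\Xi\alpha_1u_r^2+\Delta p_Y\Xi'/x=\alpha_1s^2(\Delta u_r^2+u_\theta^2)+\alpha_3p_Y^2 .
$$
It follows that
$$
\Pi'+\frac{x\alpha_3}{h\Xi\Delta}Z'\Pi=\frac{x\mathcal F}{h\Xi},\qquad \mathcal F=\frac{P\mathcal S}{\Delta}-\frac{\alpha_2P^2}{\Delta^2}-\frac{\alpha_1s^2W}{\Delta\Xi}-a^2(\nu+2s^2). \tag{18}
$$

*Confinement to a tube.* The hypotheses give $1.97\le\nu r_0\le2.1$, and hence $\mathcal E/\mathcal B\le0.21$ and $\kappa\le1.21a^2$. Since $0<\ell_0<r_0$, also $0.994\le\sqrt{\mathcal L/\mathcal B}/r_0\le1.007$.

At the Wald charge $\psi=g_{\phi\phi}$ and $\Phi=\mathcal B\omega\psi$, where $\omega=-g_{t\phi}/g_{\phi\phi}>0$. Thus $K-\omega\ell=\mathcal E-\omega\mathcal L\le\mathcal E$. The squared lapse is at least $1-2/r$, so the mass shell gives $|\ell|\le1.14\,\mathcal E\sqrt\psi$ while $r\ge9$.

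By (2), this implies $|\sqrt\psi-\sqrt{\mathcal L/\mathcal B}|\le0.13$. With $rs\le\sqrt\psi\le1.008\,rs$ we obtain
$$
0.97r_0\le rs\le1.02r_0. \tag{19}
$$
In particular $r\ge9.7$, so (19) holds for all time.

*The force.* In the tube, $r/\Delta\le s/7.7$ and
$$
P=(\Delta+2r)\mathcal E-a\ell-a\mathcal B(\psi-\Delta s^2)\le\Delta\mathcal E+r\mathcal E(2+1.15s-9.5s^2).
$$
Since $s(2+1.15s-9.5s^2)<0.45$ and $W\ge0$, we have $\Delta\le P\le1.06\,\Delta\mathcal E$. Moreover,
$$
3r\le\alpha_1\le3.3r,\qquad \alpha_2\le1.03r,\qquad \alpha_3\le1.04r,\qquad \Delta\le\Delta\Xi\le1.03r^2 .
$$

Insert $W$ and $\mathcal S$ into $\mathcal F$. Completing the square bounds the terms containing $D$:
$$
\frac{2asPD}{\Delta}+\frac{\alpha_1s^2D^2}{\Delta\Xi}\ge-\frac{a^2\Xi P^2}{\alpha_1\Delta}\ge-0.35\,\frac{rP^2}{\Delta^2}.
$$
The positive terms $2a^2\nu\mathcal EP/\Delta$ and $\alpha_1s^2\Sigma/(\Delta\Xi)$ absorb $a^2(\nu+2s^2)$. Also $2a^2\nu\ge\kappa/r$. Hence
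$$
\mathcal F\ge\frac{rP}{\Delta}\Big[6a\mathcal Bs^2-(1.38+3.3s^2)\frac P\Delta\Big]\ge\frac{rr_0\mathcal EP}{\Delta}(2.5s^2-0.15). \tag{20}
$$

*Escape.* Comparing logarithmic derivatives shows that $r-2.1\le h\le\sqrt\Delta\le r-1$. In particular $h^2\ge Z^2+7.6^2$. While $Z$ increases, the exponent of the integrating factor in (18) therefore satisfies
$$
0\le\mathcal D=\int\frac{x\alpha_3\,dZ}{h\Xi\Delta}\le1.21\int_0^\infty\frac{Z\,dZ}{(Z^2+7.6^2)^{3/2}}<0.16 .
$$
Put $\hat\Pi=e^{\mathcal D}\Pi$, which vanishes at ionization.

While $s\ge1/4$, Eq. (20) makes $\hat\Pi$ and $Z$ strictly increasing. The particle must then reach $s=1/4$, because $Z$ is bounded on this part of the tube. Using $|s'|\le xP/\sqrt\Delta$ and (19), we get
$$
\hat\Pi'\ge0.95\,\mathcal E\,|s'|\,s\,(2.5s^2-0.15).
$$
Integration from $s_0\ge\sqrt{0.99}$ down to $1/4$ gives $\hat\Pi>0.51\,\mathcal E$.

Afterwards $\hat\Pi$ can decrease only where $s<1/4$. There $Z>3.5r_0$ and $r<1.06h$, so that
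$$
\frac{d\hat\Pi^2}{dZ}=\frac{2e^{2\mathcal D}x\mathcal F}{h^3\Xi^2}\ge-\frac{0.47\,r_0\mathcal E^2}{Z^2}.
$$
The total loss of $\hat\Pi^2$ is less than $0.135\,\mathcal E^2$. Hence $\hat\Pi^2>0.125\,\mathcal E^2$ for all later times. So $\Pi\ge0.301\,\mathcal E$, and $Z\to\infty$. ∎

## V. CONCLUSIONS

For small $\epsilon$, the necessary condition and the upper bound of [4] are replaced by a criterion and a value.

- With $J=aM$, the boundary between escape and permanent trapping is
$$
qQ=mM+2qBJ\cos^2\theta_0+|qB|J\sin^2\theta_0 .
$$
For $qB<0$ and negligible $m$, this is the cone $\mathbf E\cdot\mathbf B=0$ of [10]. For $qB>0$ it is set by the potential drop to infinity.
- In a strong field, a thin disc ejects particles with the sign of $Q$ when $|Q|>|Q_{\rm W}|/2$, and none when $|Q|<|Q_{\rm W}|/2$. The equilibrium charges of [10] lie in the second range.
- The ejection is monotonic and needs no chaotic scattering. Up to exponentially large energies, $\gamma_z\simeq\mathcal E/\sqrt{1+u_*^2}$, which is at least 84% of the bound of [4]. An aligned field can therefore give arbitrarily large $\gamma_z$.
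- At fixed geometry, increasing the field alone almost always makes $\gamma_z$ saturate.

Results 3 and 4 confirm the contrast between $Q=0$ and $Q=Q_{\rm W}$ for rapidly rotating holes.

We have not computed the constants of Results 1 and 3, nor decided the strip $|\mathcal Q-\mathcal Q_c|<\delta\Lambda$. Result 2 does not assert finiteness at a prescribed charge such as $Q_{\rm W}$. Escape from the innermost stable orbit of a rapidly rotating Wald-charged hole still rests on numerical evidence. As in [4], radiation reaction and plasma screening are neglected.
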